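\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\renewcommand{\k}{\Bbbk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lann}{l.ann}
\DeclareMathOperator{\rann}{r.ann}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{Noetherian Hopf Algebras of Finite Global Dimension}
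\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05, 16E10; Secondary 16E65, 16N60, 16P40}
\keywords{Hopf algebra, global dimension, inverse dualising complex,
  semiprime algebra, smash product}

\begin{abstract}
  Let $H$ be a noetherian Hopf algebra over a field. This article
  proves that, if $H$ has finite global dimension, then it is a finite
  direct product of prime algebras whose centres are Krull domains. No
  growth, Artin-Schelter or Auslander condition is assumed. The proof
  uses that the cohomology of the inverse dualising complex of $H$ is
  free on each side. The same method applies to smash products. It
  also shows that every noetherian Auslander-Gorenstein Hopf algebra
  has a quasi-Frobenius classical ring of quotients.
\end{abstract}

\maketitle

\section*{Introduction}

A commutative noetherian ring of finite global dimension is a finite
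product of integrally closed domains. Algebras of triangular matrices
show that nothing of the kind holds for noncommutative rings in
general. Hopf algebras are expected to behave better. The
finite-dimensional ones are Frobenius (\cite{LS}), and hence
semisimple when their global dimension is finite. Brown and Goodearl
proved in \cite{BG} that an affine noetherian Hopf algebra of finite
global dimension is a finite product of prime algebras, provided that
it satisfies a polynomial identity. The following problem goes back to
that work (see also the surveys \cite{Br07} and \cite{Go}).

\begin{question}
  Is every noetherian Hopf algebra of finite global dimension
  semiprime? Is it a finite direct product of prime algebras?
\end{question}

The usual route to such conclusions goes through the Auslander and
Cohen-Macaulay conditions. It is not known whether the former holds for
all noetherian Hopf algebras. The latter, taken with respect to the
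Gelfand-Kirillov dimension, fails for the group algebra of any
polycyclic group which is not abelian-by-finite. In the recent report
\cite[Section 3.1]{Br26}, semiprimeness is left open even for Auslander
regular Hopf algebras.

This article answers both parts of the question affirmatively. The
tool is the \emph{inverse dualising complex} $\RHom_{H^e}(H,H^e)$ of a
Hopf algebra $H$ over a field $\k$, where $H^e=H\otimes_\k H^{\op}$.
When $H$ is noetherian and Artin-Schelter Gorenstein, this is a shift
of an invertible bimodule (\cite{BZ}). Le Meur showed in
\cite[Section 3.2]{LM} that, with no Gorenstein hypothesis, it is
induced from $\RHom_{H^{\op}}(\k,H)$. He used this description to
study the Hopf algebras for which it is invertible. Here it is used
when invertibility is not available. The cohomology of the complex may
lie in several degrees and have infinite rank, but it is free on each
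side, and this turns out to be enough.

Throughout, algebras are nonzero and defined over an arbitrary field
$\k$, and ``noetherian'' means left and right noetherian. For Hopf
algebras, one side implies the other by \cite[Corollary 6.2]{Sc}.

\section{Main results and plan of the article}

The answer to the question is the following.

\begin{THM}[\ref{sec:appl-hopf}]
  \label{thm1}
  Let $H$ be a noetherian Hopf algebra of finite global dimension.
  \begin{enumerate}
  \item $H$ is semiprime. Hence it has a semisimple artinian classical
    ring of quotients $Q$.
  \item If $z$ is a central element of $Q$ such that $H[z]$ is a
    finitely generated $H$-module, then $z\in H$.
  \item $H$ is a finite direct product of prime algebras, and the
    centre of each factor is a Krull domain.
  \end{enumerate}
\end{THM}

The closest earlier results are the following.
\begin{itemize}
\item For affine Hopf algebras with a polynomial identity, the
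  decomposition into prime algebras with integrally closed centres
  comes from \cite{BG} and \cite{SZ}; see \cite[Section 3.3]{Br26}.
  Affineness is automatic in this case by \cite{HTWZ}.
\item Part (1) follows from \cite{ASZ} when $H$ is Auslander regular
  and Cohen-Macaulay for the Gelfand-Kirillov dimension.
\end{itemize}
See also \cite{ZZ} for recent work on the minimal prime factors of
noetherian Hopf algebras in terms of that dimension.

\begin{COR}[\ref{sec:appl-cor}]
  \label{cor1}
  Let $H$ be as in Theorem~\ref{thm1}.
  \begin{enumerate}
  \item $H\otimes_\k K$ is semiprime for every field extension $K$ of $\k$.
  \item If all finitely generated projective left $H$-modules are
    stably free, then $H$ is a domain.
  \end{enumerate}
\end{COR}

Two homological results lead to Theorem~\ref{thm1}. The first one
compares the left and right duals of a bimodule.

\begin{PROP}[\ref{sec:hopf}, \ref{sec:kunneth}]
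  \label{prop1}
  Let $H$ be a noetherian Hopf algebra and let
  $U^p=\Ext^p_{H^e}(H,H^e)$. Let $M$ be an $H$-bimodule which is
  finitely generated on each side. For every $m$, there is a natural
  isomorphism of bimodules
  \[
  \bigoplus_{p+q=m}U^p\otimes_H\Ext^q_H(M,H)\simeq
  \bigoplus_{p+q=m}\Ext^q_{H^{\op}}(M,H)\otimes_H U^p\,.
  \]
\end{PROP}

The second one is an analogue of a consequence of the
Auslander-Buchsbaum formula: over a regular commutative ring, the
associated primes of a module of flat dimension $s$ have height at most
$s$.

\begin{PROP}[\ref{sec:hopf}, \ref{sec:bound}]
  \label{prop2}
  Let $H$ be as in Theorem~\ref{thm1}. Let $\p$ be a prime ideal such
  that $H/\p$ embeds in a left $H$-module of flat dimension at most
  $s$. Then $\Ext^t_H(H/\p,N)$ is a torsion left $H/\p$-module for all
  $t>s$ and all left $H$-modules $N$.
\end{PROP}

Both propositions have models in the theory of rigid dualising
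complexes. The comparison of left and right duals through the
enveloping algebra is an idea from \cite{VdB} and \cite{YZ}, and
dualising complexes are localised at Goldie quotient rings in
\cite{YZ}. That theory cannot be applied here, because $H$ is not known
to have a rigid dualising complex. In particular, this article neither
assumes nor proves that the algebras of Theorem~\ref{thm1} are
Artin-Schelter regular.

The arguments only involve the one-sided structures of the inverse
dualising complex. Le Meur's description of this complex for a smash
product therefore gives the following extension.

\begin{THM}[\ref{sec:appl-hopf}]
  \label{thm2}
  Let $H$ be a homologically smooth Hopf algebra with invertible
  antipode, acting on an algebra $A$ with Van den Bergh duality. If
  $A\sharp H$ is noetherian, then it satisfies the three conclusions of
  Theorem~\ref{thm1}.
\end{THM}

Proposition~\ref{prop1} does not require finite global dimension. With
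a theorem of Ajitabh, Smith and Zhang, it yields the last main result.
This was known under the additional Cohen-Macaulay hypothesis
(\cite{ASZ}).

\begin{THM}[\ref{sec:appl-qf}]
  \label{thm3}
  Every noetherian Auslander-Gorenstein Hopf algebra has a
  quasi-Frobenius classical ring of quotients.
\end{THM}

Section~\ref{sec:defs} fixes the notation and defines split inverse
dualising complexes. Section~\ref{sec:split} shows that Hopf algebras
and smash products have such complexes. Sections~\ref{sec:duals} and
\ref{sec:primes} establish Propositions~\ref{prop1} and \ref{prop2} in
this more general setting. Section~\ref{sec:structure} derives the
structure theorem. Section~\ref{sec:appl} completes the proofs of the
results stated above.

\section{Definitions and conventions}
\label{sec:defs}

\subsection{Notation}
\label{sec:notation}

The symbol $\otimes$ stands for $\otimes_\k$. A Hopf algebra has
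antipode $S$ and comultiplication $h\mapsto h_1\otimes h_2$.

Let $A$ be an algebra. The functors $\Hom_A$ and $\Hom_{A^{\op}}$ refer
to left and right modules, respectively, and $\mathcal D(A)$ is the
derived category of all left $A$-modules. Bimodules are identified with
left $A^e$-modules. A bimodule is called \emph{finite} if it is
finitely generated on each side. The left and right annihilators of an
ideal $\fa$ are denoted by $\lann(\fa)$ and $\rann(\fa)$.

In $\Hom_{A^e}(-,A^e)$, morphisms are taken with respect to the outer
structure $a(x\otimes y)b=ax\otimes yb$ of $A\otimes A$. The result is a
bimodule through the inner structure
$a*(x\otimes y)*b=xb\otimes ay$.

Fix an injective resolution $A\to I$ of $A$ as a bimodule. It is also
an injective resolution on each side. For a bimodule $M$, let
\[
D_\ell(M)=\Hom_A(M,I)\quad\text{and}\quad D_r(M)=\Hom_{A^{\op}}(M,I)\,.
\]
These are complexes of bimodules, with $(afb)(m)=f(ma)b$ in the former
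and $(afb)(m)=af(bm)$ in the latter. Their cohomologies are
$\Ext^*_A(M,A)$ and $\Ext^*_{A^{\op}}(M,A)$. Note that an ideal $\fa$
annihilates $D_\ell(A/\fa)$ on the left and $D_r(A/\fa)$ on the right.

The algebra $A$ is \emph{homologically smooth} if it has a bounded
resolution by finitely generated projective bimodules. Its global
dimension is then finite on each side. It has \emph{Van den Bergh
  duality} if, in addition, $\Ext^*_{A^e}(A,A^e)$ is an invertible
bimodule placed in a single degree.

\subsection{Prime factors}
\label{sec:goldie}

The following consequences of Goldie's theorem are used freely (see
\cite{GW}). Let $B$ be a semiprime noetherian ring. Its classical ring
of quotients $Q_B$ is semisimple artinian, and it is simple if and only
if $B$ is prime. It is flat and injective over $B$ on each side. It is
the directed union of the left submodules $Bc^{-1}\simeq B$, where $c$
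runs through the regular elements of $B$. A left $B$-module $N$ is
\emph{torsion} if $Q_B\otimes_BN=0$, or equivalently if
$\Hom_B(N,Q_B)=0$.

The next lemma is standard.

\begin{lem}
  Let $A$ be noetherian and let $W$ be a nonzero finite bimodule. There
  is a nonzero subbimodule $W'$ of $W$ whose left annihilator $\p$ is
  prime. The left module $A/\p$ embeds in $W^r$ for some $r$.
\end{lem}
\begin{proof}
  Choose $W'\neq0$ with maximal left annihilator $\p$. Let $\fa,\fb$ be
  ideals with $\fa\fb\subseteq\p$ and $\fb\not\subseteq\p$. Then
  $\fa+\p$ annihilates the nonzero subbimodule $\fb W'$, so that
  $\fa\subseteq\p$. Thus $\p$ is prime. If $x_1,\ldots,x_r$ generate
  $W'$ on the right, then $a\mapsto(ax_1,\ldots,ax_r)$ has kernel $\p$.
\end{proof}

\subsection{Split inverse dualising complexes}
\label{sec:def-split}

Assume that $A$ has a possibly unbounded resolution $P\to A$ by
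finitely generated projective bimodules. Write
\[
\Omega=\Hom_{A^e}(P,A^e)\quad\text{and}\quad
U^p=H^p(\Omega)=\Ext^p_{A^e}(A,A^e)\,.
\]
Up to homotopy equivalence of complexes of bimodules, $\Omega$ does not
depend on $P$.

\begin{defn}
  The algebra $A$ has a \emph{split inverse dualising complex} if such
  a resolution exists and the following conditions hold.
  \begin{enumerate}[(a)]
  \item Each nonzero $U^p$ is a projective generator as a left module
    and as a right module. It need not be finitely generated.
  \item Some $U^p$ is nonzero.
  \item $\Omega$ is homotopy equivalent to $\bigoplus_pU^p[-p]$ as a
    complex of left modules, and also as a complex of right modules.
  \end{enumerate}
  In this case, $d$ denotes the least integer such that $U^d\neq0$.
\end{defn}

No splitting as a complex of bimodules is required. Note that
projective generators are faithfully flat.

\begin{lem}
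  Let $A$ be homologically smooth and let $n$ be its projective
  dimension as a bimodule. Then $U^n\neq0$, and (a) implies (c).
\end{lem}
\begin{proof}
  Take $P$ of length $n$. If $U^n=0$, then $\Omega^{n-1}\to\Omega^n$ is
  a split epimorphism. Its dual $P^{-n}\to P^{-n+1}$ is then a split
  monomorphism, which contradicts the definition of $n$.

  Assume (a). On each side, $\Omega$ is a bounded complex of projective
  modules with projective cohomology. By descending induction on the
  degree, its coboundaries and cocycles are direct summands. This gives
  (c).
\end{proof}

\section{The inverse dualising complexes of $H$ and $A\sharp H$}
\label{sec:split}

This section checks the conditions of \ref{sec:def-split} for Hopf
algebras (in \ref{sec:hopf}) and for smash products (in
\ref{sec:smash}). It relies on the descriptions given in \cite{LM}.

\subsection{Hopf algebras}
\label{sec:hopf}

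The following result does not use that the antipode is invertible.

\begin{prop}
  Let $H$ be a noetherian Hopf algebra.
  \begin{enumerate}
  \item Conditions (a) and (c) of \ref{sec:def-split} hold, and
    $U^p\simeq H\otimes\Ext^p_{H^{\op}}(\k,H)$ for all $p$.
  \item If $H$ has finite injective dimension on each side, then it has
    a split inverse dualising complex.
  \item If $H$ has finite global dimension, then it is, moreover,
    homologically smooth.
  \end{enumerate}
\end{prop}
\begin{proof}
  (1) Let $L\to\k$ be a resolution of the trivial right module by
  finitely generated projectives, and let $E=\Hom_{H^{\op}}(L,H)$. The
  following two facts are established in \cite[Section 3.2]{LM}.
  \begin{itemize}
  \item $P=H\otimes L$, with $h(\ell\otimes x)k=h\ell k_1\otimes xk_2$,
    is a resolution of $H$ by finitely generated projective bimodules.
  \item The mapping
    \[
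    H\otimes E\to\Hom_{H^e}(P,H^e),\qquad
    \ell\otimes\theta\mapsto
    \bigl(h\otimes x\mapsto hS(\theta(x)_1)\ell\otimes\theta(x)_2\bigr)
    \]
    is an isomorphism of complexes of bimodules, where
    $h(\ell\otimes\theta)k=S^2(h_1)\ell k\otimes h_2\theta$.
  \end{itemize}
  Hence, as a complex of right modules, $\Omega$ is obtained from the
  complex of vector spaces $E$ by extension of scalars. A complex of
  vector spaces is homotopy equivalent to its cohomology. Therefore
  $U^p\simeq H\otimes H^p(E)$ is free on the right, and (c) holds on
  the right.

  Now $H^{\op,\mathrm{cop}}$ is a noetherian Hopf algebra with antipode
  $S$. Up to homotopy equivalence, its complex $\Omega$ is that of $H$
  with the two sides exchanged. Applying the previous paragraph to it
  shows that $U^p$ is free on the left and that (c) holds on the left.

  (2) Over a noetherian ring $R$ with finite injective dimension on
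  each side, every finitely generated module is reflexive for
  $\RHom(-,R)$. In particular, a nonzero one has a nonzero derived dual
  (see \cite[Remark 2.2]{Lev}). Thus $\Ext^*_{H^{\op}}(\k,H)\neq0$, and
  (b) follows from (1).

  (3) In this case, $L$ may be taken to be bounded.
\end{proof}

\subsection{Smash products}
\label{sec:smash}

The next result applies in particular when $A$ has Van den Bergh
duality, since invertible bimodules are projective generators on each
side.

\begin{prop}
  Let $H$ be a homologically smooth Hopf algebra with invertible
  antipode. Let $A$ be a homologically smooth $H$-module algebra with a
  split inverse dualising complex. Then $\Lambda=A\sharp H$ is
  homologically smooth and has a split inverse dualising complex.
\end{prop}
\begin{proof}
  By \cite[Proposition 5.5.1]{LM}, $\Lambda$ is homologically smooth
  and $\Ext^m_{\Lambda^e}(\Lambda,\Lambda^e)$ is the direct sum, for
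  $i+j=m$, of the bimodules $V=U\otimes H\otimes E$, where
  $U=\Ext^i_{A^e}(A,A^e)$ and $E=\Ext^j_H(\k,H)$. Here $U$ carries a
  left action of $H$, and
  \begin{align*}
    a(u\otimes\ell\otimes e)b
    &=au(\ell_1\rightharpoonup b)\otimes\ell_2\otimes e\,,\\
    h(u\otimes\ell\otimes e)k
    &=(h_1\rightharpoonup u)\otimes S^2(h_2)\ell k\otimes eS^{-1}(h_3)\,.
  \end{align*}
  Let $V_0=U\otimes1\otimes E$. As an $A$-bimodule, this is a direct
  sum of copies of $U$. The formulas show that the multiplication
  $V_0\otimes_A\Lambda\to V$ is bijective.

  Since $S$ is invertible, $\Lambda\simeq H\otimes A$ as a right
  $A$-module. So the multiplication $\Lambda\otimes_AV_0\to V$
  identifies with
  \[
  h\otimes u\otimes e\mapsto
  (h_1\rightharpoonup u)\otimes S^2(h_2)\otimes eS^{-1}(h_3)\,.
  \]
  It is bijective, with inverse
  $u\otimes S^2(h)\otimes e\mapsto
  h_2\otimes(S^{-1}(h_1)\rightharpoonup u)\otimes eh_3$.
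  Extension of scalars preserves projective generators. Thus $\Lambda$
  satisfies (a), and the lemma in \ref{sec:def-split} gives (b) and
  (c).
\end{proof}

\section{Left and right duals of bimodules}
\label{sec:duals}

In this section, $A$ is a noetherian algebra with a split inverse
dualising complex. The two duals of a finite bimodule are compared in
the derived category in \ref{sec:exchange}, and in cohomology in
\ref{sec:kunneth}. Two symmetry properties are deduced in
\ref{sec:symmetry}.

\subsection{Comparison in the derived category}
\label{sec:exchange}

The tensor products below are ordinary tensor products of complexes
concentrated in nonnegative degrees.

\begin{prop}
  For every finite bimodule $M$, there are isomorphisms in
  $\mathcal D(A^e)$, natural in $M$,
  \[
  \Omega\otimes_AD_\ell(M)\simeq\RHom_{A^e}(M,A^e)\simeq
  D_r(M)\otimes_A\Omega\,.
  \]
\end{prop}
\begin{proof}
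  By symmetry, it is enough to construct the first one. Let
  $Y=I\otimes A$. It has commuting outer and inner bimodule structures,
  and $A\otimes A\to Y$ is a quasi-isomorphism compatible with both.
  Let $Y\to Y'$ be a bounded below injective resolution in the category
  of vector spaces with two commuting bimodule structures. The terms of
  $Y'$ are injective for the outer structure. Hence $\Hom_{A^e}(M,Y')$
  represents $\RHom_{A^e}(M,A^e)$. Consider the natural morphisms
  \[
  \Hom_{A^e}(M,Y')\to\Hom_{A^e}(M\otimes_AP,Y')\leftarrow
  \Hom_{A^e}(M\otimes_AP,Y)\,.
  \]

  The augmentation $P\to A$ is a homotopy equivalence of complexes of
  left modules. So $M\otimes_AP\to M$ is a quasi-isomorphism, and so is
  the first morphism.

  Since $A$ is noetherian, direct sums of injective left modules are
  injective. Therefore both $Y$ and $Y'$ are bounded below complexes of
  injective modules for the outer left action, and
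  $\Hom_A(M,Y)\to\Hom_A(M,Y')$ is a quasi-isomorphism. The second
  morphism is obtained from it by applying $\Hom_{A^e}(P,-)$. Hence it
  is a quasi-isomorphism as well.

  Finally, $\Hom_A(M,Y)=D_\ell(M)\otimes A$, because $M$ is finitely
  generated on the left. As the terms of $P$ are finitely generated and
  projective,
  \[
  \Hom_{A^e}(M\otimes_AP,Y)\simeq\Hom_{A^e}(P,D_\ell(M)\otimes A)
  \simeq\Omega\otimes_AD_\ell(M)\,.
  \]
  Only finitely many bidegrees contribute to each total degree. Under
  this identification, the inner structure of $Y$ gives the left action
  on $\Omega$ and the right action on $D_\ell(M)$.
\end{proof}

\subsection{Comparison in cohomology}
\label{sec:kunneth}

Together with \ref{sec:hopf}, the following result proves
Proposition~\ref{prop1}, which is trivial when all the $U^p$ vanish.

\begin{cor}
  For every finite bimodule $M$ and every $m$, there is an isomorphism
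  of bimodules, natural in $M$,
  \begin{equation}
    \label{eq:all}
    \bigoplus_{p+q=m}U^p\otimes_A\Ext^q_A(M,A)\simeq
    \bigoplus_{p+q=m}\Ext^q_{A^{\op}}(M,A)\otimes_AU^p\,.
  \end{equation}
  For $m=d$, it reads
  \begin{equation}
    \label{eq:low}
    \sigma_M\colon U^d\otimes_A\Hom_A(M,A)\xrightarrow{\sim}
    \Hom_{A^{\op}}(M,A)\otimes_AU^d\,.
  \end{equation}
\end{cor}
\begin{proof}
  Let $X$ be a complex of bimodules. The K\"unneth mapping
  \[
  \bigoplus_{p+q=m}U^p\otimes_AH^q(X)\to H^m(\Omega\otimes_AX),\qquad
  [\omega]\otimes[x]\mapsto[\omega\otimes x]
  \]
  is a morphism of bimodules, natural in $X$. Whether it is bijective
  only depends on the homotopy type of $\Omega$ as a complex of right
  modules. By (a) and (c), this is the type of a complex of flat
  modules with zero differential. So the mapping is bijective. The same
  holds for $X\otimes_A\Omega$. Now take cohomology in
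  \ref{sec:exchange}.
\end{proof}

\subsection{Grades and annihilators}
\label{sec:symmetry}

The \emph{grade} of a left module $M$ is the infimum of the integers
$q$ such that $\Ext^q_A(M,A)\neq0$. It is defined likewise for right
modules.

\begin{cor}
  \begin{enumerate}
  \item A finite bimodule has the same grade on the two sides.
  \item If $\fa=\rann(J)$ for some ideal $J$, then
    $\fa=\lann(\rann(\fa))$.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) Since $U^d$ is faithfully flat on each side, the two terms of
  \eqref{eq:all} are first nonzero when $m-d$ equals the left grade and
  the right grade of $M$, respectively.

  (2) Let $\fb=\lann(\rann(\fa))$. Then $\fa\subseteq\fb$ and
  $\rann(\fa)=\rann(\fb)$. This equality says that $\Hom_A(-,A)$ turns
  the surjection $A/\fa\to A/\fb$ into an isomorphism. By the
  naturality of \eqref{eq:low} and faithful flatness, so does
  $\Hom_{A^{\op}}(-,A)$. Therefore $\lann(\fb)=\lann(\fa)\supseteq J$.
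  Thus $J\fb=0$, that is, $\fb\subseteq\fa$.
\end{proof}

\section{Homological dimension at a prime ideal}
\label{sec:primes}

In this section and the next one, $A$ is a noetherian and homologically
smooth algebra with a split inverse dualising complex. Its projective
dimension as a bimodule is denoted by $n$, and $P$ is taken of length
$n$. Thus $\Omega$ lies in degrees $0,\ldots,n$, and $U^n\neq0$.

\subsection{The functors attached to a prime ideal}
\label{sec:T}

Let $\p$ be a prime ideal and let $B=A/\p$. Since $A$ need not admit a
localisation at $\p$, the following functors are used instead. For a
left $A$-module $N$, the right action of $B$ on itself makes
$\Ext^t_A(B,N)$ a left $B$-module. Define
\[
T^t_\p(N)=Q_B\otimes_B\Ext^t_A(B,N)\,.
\]
These functors turn short exact sequences into long exact sequences,
commute with direct sums, and vanish for $t\gg0$. Moreover, $T^0_\p$ is
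left exact and $T^0_\p(B)=Q_B\neq0$.

\subsection{A bound in terms of flat dimension}
\label{sec:bound}

The following result is the main technical step. With \ref{sec:hopf},
it proves Proposition~\ref{prop2}.

\begin{prop}
  Assume that $B=A/\p$ embeds in a left $A$-module $F$ of flat
  dimension at most $s$. Then $T^t_\p=0$ for all $t>s$. In particular,
  $T^s_\p$ is right exact.
\end{prop}
\begin{proof}
  If $T^{t+1}_\p=0$, then $T^t_\p$ is right exact, so it vanishes as
  soon as $T^t_\p(A)=0$. By descending induction, it is enough to prove
  that $T^t_\p(A)=0$ for $t>s$. Assume that $T^t_\p(A)\neq0$ for some
  $t$. The three steps below show that $t\leqslant s$.

  \textbf{Step 1 - A morphism defined on $\Omega\otimes_AD_\ell(B)$.}
  The complex $D_\ell(B)$ consists of left $B$-modules, and its
  cohomology in degree $t$ is not torsion. Since $Q_B$ is injective
  over $B$, there is a morphism of complexes of left $B$-modules
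  \[
  f\colon D_\ell(B)\to Q_B[-t]
  \]
  with $H^t(f)\neq0$. Let $\pi\colon\Omega\to U^n[-n]$ be the canonical
  morphism of complexes of bimodules. Then
  \[
  \pi\otimes f\colon\Omega\otimes_AD_\ell(B)\to(U^n\otimes_AQ_B)[-n-t]
  \]
  is a morphism of complexes of left $A$-modules. On the summand
  $U^n\otimes_A\Ext^t_A(B,A)$ of the cohomology, it induces
  $\mathrm{Id}\otimes H^t(f)$. This is nonzero, because $U^n$ is
  faithfully flat on the right.

  \textbf{Step 2 - A morphism defined on $D_r(B)$.}
  By \ref{sec:exchange} and condition (c) on the left, there are
  isomorphisms in $\mathcal D(A)$
  \[
  \Omega\otimes_AD_\ell(B)\simeq D_r(B)\otimes_A\Omega\simeq
  \bigoplus_{p=0}^n\bigl(D_r(B)\otimes_AU^p\bigr)[-p]\,.
  \]
  Each $U^p$ is projective on the left. So, as a complex of left
  modules, $D_r(B)\otimes_AU^p$ is a direct summand of a direct sum of
  copies of $D_r(B)$. Cohomology commutes with direct sums. Hence, for
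  some $p\leqslant n$, there is a morphism
  $D_r(B)[-p]\to\Omega\otimes_AD_\ell(B)$ whose composite with
  $\pi\otimes f$ is nonzero in cohomology. After shifting, this gives a
  morphism in $\mathcal D(A)$
  \[
  u\colon D_r(B)\to(U^n\otimes_AQ_B)[-i],\qquad i=n+t-p\geqslant t,
  \]
  such that $H^i(u)\neq0$.

  \textbf{Step 3 - Interpretation as a $\Tor$ class.}
  Let $L$ be a bounded resolution of the right $A$-module $B$ by
  finitely generated projectives. Then
  $D_r(B)\simeq\Hom_{A^{\op}}(L,A)$ in $\mathcal D(A)$. Therefore,
  naturally in the left module $N$,
  \begin{equation}
    \label{eq:tor}
    \Hom_{\mathcal D(A)}(D_r(B),N[-i])\simeq H^{-i}(L\otimes_AN)
    =\Tor^A_i(B,N)\,.
  \end{equation}
  In particular, this functor of $N$ commutes with directed unions. The
  module $U^n\otimes_AQ_B$ is the directed union of its submodules
  $U^n\otimes_ABc^{-1}\simeq U^n\otimes_AB$. So $u$ factors through a
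  morphism $u'\colon D_r(B)\to(U^n\otimes_AB)[-i]$, and $H^i(u')\neq0$.

  The embedding $B\to F$ induces an embedding
  $U^n\otimes_AB\to U^n\otimes_AF$. Its composite with $u'$ is still
  nonzero in cohomology. By \eqref{eq:tor},
  \[
  \Tor_i^A(B,U^n\otimes_AF)\neq0\,.
  \]
  Since $U^n$ is flat on each side, the functor $U^n\otimes_A-$ is
  exact and preserves flat left modules. Hence $U^n\otimes_AF$ has flat
  dimension at most $s$. Thus $t\leqslant i\leqslant s$.
\end{proof}

\section{Semiprimeness and decomposition into prime algebras}
\label{sec:structure}

Keep the hypotheses of Section~\ref{sec:primes}. The bound obtained
there is applied with $s=0$ in \ref{sec:semiprime} and with $s=1$ in
\ref{sec:conductor}. The structure theorem follows in
\ref{sec:product}.

\subsection{Semiprimeness}
\label{sec:semiprime}

The first application rules out nilpotent ideals.

\begin{prop}
  The algebra $A$ is semiprime.
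\end{prop}
\begin{proof}
  Assume that the prime radical of $A$ is nonzero. By the right-hand
  version of the lemma in \ref{sec:goldie}, it contains a nonzero ideal
  $J$ such that $\p=\rann(J)$ is prime. Let $B=A/\p$ and
  $J'=\rann(\p)$. Since $J$ lies in every prime ideal, $J\subseteq\p$,
  and hence
  \[
  J'=\rann(\p)\subseteq\rann(J)=\p\,.
  \]
  By \ref{sec:symmetry}, part (2), $\p=\lann(J')$. So, if
  $x_1,\ldots,x_r$ generate $J'$ on the right, then
  $a\mapsto(ax_1,\ldots,ax_r)$ induces an embedding of $B$ in the free
  left module $A^r$.

  By \ref{sec:bound} with $s=0$, the functor $T^0_\p$ is right exact.
  Hence $T^0_\p(A)\to T^0_\p(B)=Q_B$ is surjective. However,
  $\Hom_A(B,A)\to\Hom_A(B,B)$ identifies with the natural mapping
  $J'\to A/\p$, which is zero. This is a contradiction.
\end{proof}

\subsection{Overrings with equal conductors}
\label{sec:conductor}

Let $Q$ be the classical ring of quotients of $A$. The following result
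plays the role of normality.

\begin{prop}
  Let $\Gamma$ be a subring of $Q$ which contains $A$ and is a finite
  $A$-bimodule. Assume that
  \[
  \{q\in Q\mid q\Gamma\subseteq A\}=\{q\in Q\mid\Gamma q\subseteq A\}\,.
  \]
  Then $\Gamma=A$.
\end{prop}
\begin{proof}
  Denote this common set by $\fa$. It is an ideal of $\Gamma$ contained
  in $A$. Let $\gamma_1,\ldots,\gamma_m$ generate $\Gamma$ as a right
  $A$-module. A common left denominator of these elements is a regular
  element of $A$ lying in $\fa$. It is enough to prove that $\fa=A$.

  \textbf{Step 1 - The ideal $\fa$ commutes with $U^d$.}
  Let $g\in\Hom_A(\Gamma,A)$ and $\gamma\in\Gamma$. Choose a regular
  $c\in A$ with $c\gamma\in A$. Then $cg(\gamma)=c\gamma g(1)$, and
  hence $g(\gamma)=\gamma g(1)$. So the restriction mapping
  $\Hom_A(\Gamma,A)\to\Hom_A(A,A)=A$ has image
  $\{q\mid\Gamma q\subseteq A\}=\fa$. Similarly,
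  $\Hom_{A^{\op}}(\Gamma,A)\to A$ has image $\fa$.

  The naturality of \eqref{eq:low} with respect to $A\to\Gamma$ now
  gives $\sigma_A(U^d\fa)=\fa U^d$. As $\sigma_A$ is a bimodule
  automorphism of $U^d$, it maps $U^d\fa$ onto itself. Thus
  $U^d\fa=\fa U^d$. Consequently, for every right $A$-module $N$,
  \begin{equation}
    \label{eq:stable}
    N\fa=0\ \Longrightarrow\ (N\otimes_AU^d)\,\fa=0\,.
  \end{equation}

  \textbf{Step 2 - Choice of a prime ideal.}
  Assume that $\fa\neq A$. By the lemma in \ref{sec:goldie}, there is a
  prime ideal $\p\supseteq\fa$ such that the left module $B=A/\p$
  embeds in $(A/\fa)^r$ for some $r$. Write $T^t$ for $T^t_\p$. Since
  $T^0$ is left exact and $T^0(B)\neq0$,
  \begin{equation}
    \label{eq:nonzero}
    T^0(Q/\fa)\neq0\,.
  \end{equation}
  By the definition of $\fa$, the morphism of left modules
  \[
  \varphi\colon Q/\fa\to(Q/A)^m,\qquad
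  q\mapsto(q\gamma_1,\ldots,q\gamma_m)
  \]
  is well defined and injective. So $B$ embeds in $(Q/A)^{mr}$, which
  has flat dimension at most $1$. By \ref{sec:bound}, the functor $T^1$
  is right exact.

  \textbf{Step 3 - The mapping $T^1(\fa)\to T^1(A)$ is zero.}
  Since $\p$ contains a regular element, both $\Hom_A(B,A)$ and
  $\Hom_{A^{\op}}(B,A)$ vanish. In degree $d+1$, the isomorphism
  \eqref{eq:all} therefore reduces to
  \[
  U^d\otimes_A\Ext^1_A(B,A)\simeq\Ext^1_{A^{\op}}(B,A)\otimes_AU^d\,.
  \]
  The bimodule $\Ext^1_{A^{\op}}(B,A)$ is annihilated on the right by
  $\p$, hence by $\fa$. By \eqref{eq:stable}, both sides of this
  isomorphism are annihilated on the right by $\fa$. Since $U^d$ is
  faithfully flat on the right, it follows that
  $\Ext^1_A(B,A)\,\fa=0$. In other words, for every $a\in\fa$, the
  functor $T^1$ sends the endomorphism $x\mapsto xa$ of $A$ to zero.

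  Let $a_1,\ldots,a_l$ generate $\fa$ as a left ideal, and let
  $A^l\to\fa$ be the corresponding surjection. By Step 2,
  $T^1(A^l)\to T^1(\fa)$ is surjective. Its composite with
  $T^1(\fa)\to T^1(A)$ has just been shown to vanish. This proves the
  claim of this step.

  \textbf{Step 4 - Conclusion.}
  Since $\p$ contains a unit of $Q$, one has $T^0(Q)=0$. So the
  connecting morphism $T^0(Q/A)\to T^1(A)$ is injective. By naturality,
  its composite with $T^0(Q/\fa)\to T^0(Q/A)$ factors through
  $T^1(\fa)\to T^1(A)$. Step 3 therefore shows that $T^0$ sends the
  projection $Q/\fa\to Q/A$ to zero.

  Now $\fa\gamma_j\subseteq\fa$ for all $j$. Hence $\varphi$ factors
  through the projection $(Q/\fa)^m\to(Q/A)^m$, and $T^0(\varphi)=0$.
  But $T^0(\varphi)$ is injective, because $\varphi$ is. This
  contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{The structure theorem}
\label{sec:product}

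Adjoining a central element of $Q$ gives a ring whose two conductors
agree. This leads to the following result, in which fields count as
Krull domains.

\begin{thm}
  Let $A$ be a noetherian and homologically smooth algebra with a split
  inverse dualising complex.
  \begin{enumerate}
  \item $A$ is semiprime.
  \item If $z$ is central in the classical ring of quotients $Q$ of
    $A$, and if $A[z]$ is a finitely generated $A$-module, then
    $z\in A$.
  \item $A$ is a finite direct product of prime algebras whose centres
    are Krull domains.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) is proved in \ref{sec:semiprime}.

  (2) Finitely many powers of $z$ generate $\Gamma=A[z]$ on each side.
  Both sets considered in \ref{sec:conductor} are equal to
  $\{q\in Q\mid qz^j\in A\text{ for all }j\geqslant0\}$. Thus
  $\Gamma=A$.

  (3) Let $e_1,\ldots,e_r$ be the primitive central idempotents of $Q$.
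  They lie in $A$ by (2). So $A=\prod_iAe_i$. Each $Ae_i$ is prime,
  because its ring of quotients $Qe_i$ is simple.

  Fix $i$, let $A'=Ae_i$, and let $Z$ be the centre of $A'$. This is a
  domain. Its field of fractions $K$ lies in the centre of $Qe_i$, and
  $A'\cap K=Z$. A domain is Krull if and only if it is completely
  integrally closed and satisfies the ascending chain condition on
  integral divisorial ideals (\cite[Chapter VII, \S1]{Bou}).

  Let $z\in K$ and $0\neq c\in Z$ be such that $cz^j\in Z$ for all
  $j\geqslant1$. Then $A[z]$ is contained in the noetherian module
  $A+A'c^{-1}$. By (2), $z\in A'\cap K=Z$. Thus $Z$ is completely
  integrally closed.

  Let $J\subseteq Z$ be a divisorial ideal. It is the intersection of
  the fractional ideals $xZ$ which contain it. For any such $x$,
  \[
  JA'\cap Z\subseteq xA'\cap K=xZ\,.
  \]
  Hence $JA'\cap Z=J$. The required chain condition therefore follows
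  from that of $A'$.
\end{proof}

\begin{ex}
  Part (3) is not a formal consequence of (1) and finite global
  dimension. Consider the path algebra of the quiver
  $1\rightleftarrows0\rightleftarrows2$, modulo the two paths of length
  two which join the vertices $1$ and $2$. These relations do not
  overlap, so the global dimension is $2$. The algebra is a subdirect
  product of two copies of the path algebra of $1\rightleftarrows0$,
  which is prime and noetherian. Hence it is semiprime and noetherian.
  It is indecomposable and it is not prime.
\end{ex}

\section{Application to Hopf algebras and smash products}
\label{sec:appl}

This section deduces the results announced in Section 1.

\subsection{Finite global dimension}
\label{sec:appl-hopf}

The first two theorems are special cases of \ref{sec:product}.

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
  By \ref{sec:hopf}, a noetherian Hopf algebra of finite global
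  dimension is homologically smooth and has a split inverse dualising
  complex. By \ref{sec:def-split} and \ref{sec:smash}, the same holds
  for the algebra $A\sharp H$ of Theorem~\ref{thm2}. The theorem in
  \ref{sec:product} applies in both cases.
\end{proof}

\subsection{Field extensions and zero divisors}
\label{sec:appl-cor}

In part (2) below, the passage from semiprime rings to domains is
Walker's argument (\cite{Wa}).

\begin{proof}[Proof of Corollary~\ref{cor1}]
  (1) Let $x\in H\otimes K$ satisfy $x(H\otimes K)x=0$. Then
  $x\in H\otimes K_0$ for some subfield $K_0$ of $K$ which is finitely
  generated over $\k$. The Hopf $K_0$-algebra $H\otimes K_0$ is
  noetherian, being a central localisation of a quotient of a
  polynomial algebra over $H$. It is homologically smooth over $K_0$,
  so it has finite global dimension. By Theorem~\ref{thm1}, it is
  semiprime. Thus $x=0$.

  (2) Every finitely generated left $H$-module $M$ has a bounded
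  resolution by finitely generated stably free modules. Since $Q$ is
  flat over $H$, the length of the $Q$-module $Q\otimes_HM$ is a
  multiple of the length of $Q$. Every simple left $Q$-module has this
  form. So $Q$ has length one, that is, it is a division ring.
\end{proof}

\subsection{Auslander-Gorenstein Hopf algebras}
\label{sec:appl-qf}

A noetherian ring $R$ is \emph{Auslander-Gorenstein} if it has finite
injective dimension on each side and if, for every finitely generated
left or right module $M$ and every $q$, all submodules of $\Ext^q(M,R)$
have grade at least $q$. It is \emph{grade-symmetric} if every finite
$R$-bimodule has the same grade on the two sides. By
\cite[Theorem 6.1]{ASZ}, a noetherian ring with both properties has a
quasi-Frobenius classical ring of quotients.

\begin{proof}[Proof of Theorem~\ref{thm3}]
  Let $H$ be a noetherian Auslander-Gorenstein Hopf algebra. It has a
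  split inverse dualising complex by \ref{sec:hopf}, part (2). Hence it
  is grade-symmetric by \ref{sec:symmetry}, part (1), and the theorem
  just quoted applies.
\end{proof}

\begin{center}
  \small
  \begin{tabular}{lll}
    \hline
    \multicolumn{3}{l}{Index of notation}\\
    \hline
    $D_\ell(M)$, $D_r(M)$ & left and right derived duals of a bimodule
    & \ref{sec:notation}\\
    $Q_B$ & classical ring of quotients of $B$ & \ref{sec:goldie}\\
    $\Omega$, $U^p$ & inverse dualising complex and its cohomology
    & \ref{sec:def-split}\\
    $d$, $n$ & least and (in the smooth case) greatest $p$ with $U^p\neq0$
    & \ref{sec:def-split}\\
    $T^t_\p$ & the functor $Q_B\otimes_B\Ext^t_A(B,-)$, where $B=A/\p$
    & \ref{sec:T}\\
    \hline
  \end{tabular}
\end{center}

\end{document}
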